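\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\V}{V}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dbf}{\mathcal{D}^{b}_{f}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
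\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Purity of Supports and Finiteness of Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian category; Bass number; cofinite module; cohomological dimension; excellent ring; local cohomology module; perverse coherent sheaf; stable under specialization set.}

\begin{abstract}
Let $R$ be an excellent ring. We determine all stable under specialization subsets $\cZ$ of $\Spec(R)$ for which the local cohomology modules $H^i_{\cZ}(M)$ of all finitely generated modules are $\cZ$-cofinite. They are the sets whose cohomological dimension equals their height on every normal germ that is finite over $R$, and it suffices to test the germs on which the height is one. Such sets occur with arbitrary dimension and cohomological dimension. It follows that Grothendieck's finiteness conjecture for $H^2_{\cZ}$ implies cofiniteness in all degrees. Over a complete local ring, the cofinite modules for such a set form an abelian category, equivalent to a category of perverse coherent sheaves; over a polynomial ring they need not form an abelian subcategory. We answer a question of Divaani-Aazar, Faridian and Tousi on sets of cohomological dimension one. Finally, we classify the ideals $\fa$ of an excellent normal domain for which all the modules $H^i_{\fa}(M)$ have finite Bass numbers.
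\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\sloppy

In what follows, $R$ is a commutative noetherian ring, $\mathcal{M}(R)$ is its category of modules, and $\cZ\subseteq\Spec(R)$ is stable under specialization. We write $F(\cZ)$ for the set of ideals $\fa$ with $\V(\fa)\subseteq\cZ$.

Grothendieck conjectured in \cite[Expos\'e XIII]{Gr} that $\Hom_R(R/\fa,H^i_{\fa}(M))$ is finitely generated whenever $M$ is. Hartshorne \cite{Ha} disproved this, introduced cofinite modules, and asked when the conjecture survives. Divaani-Aazar, Faridian and Tousi \cite{DFT1} placed his questions in their natural generality. They call a module $L$ \emph{$\cZ$-cofinite} if $\Supp_R(L)\subseteq\cZ$ and $\Ext^j_R(R/\fa,L)$ is finitely generated for all $\fa\in F(\cZ)$ and all $j$. For $\cZ=\V(\fa)$ this is Hartshorne's notion. The first two questions below are his, in this setting. The third is closely tied to the third problem in Huneke's list \cite{Hu}.

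\begin{question}\label{1.1}
For which $\cZ$ is $H^i_{\cZ}(M)$ a $\cZ$-cofinite module for all finitely generated $M$ and all $i$?
\end{question}

\begin{question}\label{1.2}
When is the category $\mathcal{M}(R,\cZ)_{cof}$ of $\cZ$-cofinite modules an abelian subcategory of $\mathcal{M}(R)$?
\end{question}

\begin{question}\label{1.3}
For which ideals $\fa$ does $H^i_{\fa}(M)$ have finite Bass numbers for all finitely generated $M$ and all $i$?
\end{question}

One example shows that each of the three properties can fail.

\begin{example}[{\cite[Section 3]{Ha}}]\label{1.4}
Take $R=k[u,v][[x,y]]$ for a field $k$, and put $\fa=(x,y)$ and $T=R/(xu+yv)$. The module $H^2_{\fa}(T)$ has an infinite dimensional socle at the origin, although it is the cokernel of an endomorphism of the cofinite module $H^2_{\fa}(R)$. Note that $T$ is normal, and that $\fa T$ has height one but cohomological dimension two.
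\end{example}

The known positive results require some invariant to be very small. For ideals they are due to Hartshorne \cite{Ha}, Huneke and Koh \cite{HK}, Delfino and Marley \cite{DM}, Yoshida \cite{Yo}, Kawasaki \cite{Kaw}, Melkersson \cite{Me} and others. The two results closest to ours are the following.

\begin{theorem}\label{1.5}
\leavevmode
\begin{enumerate}
\item[(i)] \cite[Theorems 1.5 and 1.6]{DFT1} The properties in Questions \ref{1.1} and \ref{1.2} hold if $\dim(\cZ)\leq1$, if $\dim(R)\leq 2$, and if $R$ is semilocal and $\cd(\cZ,R)\leq1$.
\item[(ii)] \cite[Theorem 2]{Ba3} Let $R$ be complete local and $\cZ=\V(\fa)$. The property in Question \ref{1.1} holds if and only if every minimal prime $\fq$ satisfies $\cd(\fa,R/\fq)\leq1$ or $\dim(R/(\fa+\fq))\leq1$.
\end{enumerate}
\end{theorem}

Our main result answers Question \ref{1.1} for all $\cZ$ over all excellent rings. For a noetherian $R$-algebra $A$, let $\cZ_A\subseteq\Spec(A)$ be the preimage of $\cZ$, and set
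$$\Ht(\cZ,A):=\inf\{\Ht(P)\mid P\in\cZ_A\},\qquad \cd(\cZ,A):=\sup\{i\mid H^i_{\cZ}(A)\neq0\}.$$
A \emph{normal germ} of $(R,\cZ)$ is a local ring $N_P$, where $N$ is a normal domain that is a module-finite $R$-algebra and $P\in\cZ_N$. The map $R\to N$ need not be injective. We call $\cZ$ \emph{pure} if $\cd(\cZ,A)=\Ht(\cZ,A)$ for every normal germ $A$.

\begin{theorem}\label{1.6}
If $R$ is excellent, then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^i_{\cZ}(X)$ is $\cZ$-cofinite for all $i$ and all cohomologically bounded below complexes $X$ with finitely generated cohomology modules.
\item[(ii)] $\Hom_R(R/\fa,H^2_{\cZ}(M))$ is finitely generated for all $\fa\in F(\cZ)$ and all finitely generated $M$.
\item[(iii)] Every normal germ $A$ with $\Ht(\cZ,A)=1$ has $\cd(\cZ,A)=1$.
\item[(iv)] $\cZ$ is pure.
\end{enumerate}
\end{theorem}

The property in Question \ref{1.1} lies between (i) and (ii), so it is equivalent to them. Condition (iii) says that the feature noted in Example \ref{1.4} is the only obstruction. For general supports the answer is not a list of small cases like Theorem \ref{1.5} (ii). For instance, the primes of dimension at most $s$ in $k[x_1,\dots,x_d]$ form a pure set of dimension $s$ and cohomological dimension $d-s$; see Corollary \ref{3.8}.

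Our second result concerns Question \ref{1.2}. Its first part answers the question left open at the end of \cite[Section 3]{DFT1}. For ideals, that part is proved in \cite{DFT2}.

\begin{theorem}\label{1.7}
\leavevmode
\begin{enumerate}
\item[(i)] If $R$ is any noetherian ring and $\cd(\cZ,R)\leq1$, then $\mathcal{M}(R,\cZ)_{cof}$ is an abelian subcategory of $\mathcal{M}(R)$.
\item[(ii)] Let $R$ be complete local and $\cZ\neq\emptyset$. Then $\cZ$ is pure if and only if every bounded $\cZ$-cofinite complex has $\cZ$-cofinite cohomology modules. In that case $\mathcal{M}(R,\cZ)_{cof}$ is an abelian subcategory of $\mathcal{M}(R)$, equivalent to the category of perverse coherent sheaves for the perversity $\fq\mapsto-\cd(\cZ,R/\fq)$.
\item[(iii)] There is a pure set $\cZ$ over $R=\mathbb{Q}[x,y,z,w]$ for which $\mathcal{M}(R,\cZ)_{cof}$ is not an abelian subcategory of $\mathcal{M}(R)$.
\end{enumerate}
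\end{theorem}

We turn to Question \ref{1.3}. The Bass numbers of $H^i_{\fa}(R)$ are finite for regular local rings containing a field \cite{HS,Ly}, but not for all regular local rings \cite{Ma}. For arbitrary modules, cofiniteness gives sufficient conditions, and further infinite socles were constructed in \cite{MV2,Ba3}. We give a complete answer over excellent normal domains.

\begin{theorem}\label{1.8}
Let $R$ be an excellent normal domain, $\fa$ a nonzero ideal, and $D$ the union of the components of $\V(\fa)$ of codimension one. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] All Bass numbers of $H^i_{\fa}(M)$ are finite, for all $i$ and all finitely generated $M$.
\item[(ii)] $\mu^0(\fp,H^2_{\fa}(M))$ is finite for all primes $\fp$ and all finitely generated $M$.
\item[(iii)] $\Spec(R)\setminus D$ is affine and $\dim(\V(\fa)\setminus D)\leq1$.
\end{enumerate}
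\end{theorem}

The main idea behind Theorem \ref{1.6} is that, after henselization, purity makes $\fq\mapsto-\cd(\cZ,R/\fq)$ a perversity in the sense of Deligne and Bezrukavnikov \cite{AB}. The functor $\RG_{\cZ}$ then carries perverse truncations to ordinary truncations. For the converse we cut down to height one by analytically irreducible hypersurfaces. That cofiniteness restricts cohomological dimension was seen for ideals in \cite{HK,MV1}. For ideals of complete local rings, Bahmanpour proved that it forces the equality of height and cohomological dimension \cite[Corollary 4.4]{Ba2}. The idea of transplanting the equation $xu+yv$ into a general ring is taken from \cite{Ba3}.

\section{Preliminaries}

We index complexes cohomologically. The symbols $\Dbf(R)$ and $\cD^+_f(R)$ denote the bounded and the bounded below derived categories of complexes with finitely generated cohomology. We write $X\in\cD^{\leq n}$ if $H^i(X)=0$ for $i>n$, and define $\cD^{\geq n}$ similarly. For a prime $\fp$ we abbreviate $H^i_{\fp R_{\fp}}$ to $H^i_{\fp}$, and put $\depth X_{\fp}:=\inf\{i\mid H^i_{\fp}(X_{\fp})\neq0\}$. As in \cite{DFT1}, a complex $X$ is \emph{$\cZ$-cofinite} if its cohomology is supported in $\cZ$ and $\Ext^j_R(R/\fa,X)$ is finitely generated for all $\fa\in F(\cZ)$ and all $j$. If two terms of a distinguished triangle are $\cZ$-cofinite, so is the third. We write $K(\fa)$ for the Koszul complex on a generating set of $\fa$.

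We use the following standard facts; general references are \cite{BS,CFH,Mat}.

\begin{enumerate}
\item[(P1)] One has $\RG_{\cZ}(X)\simeq\RG_{\cZ}(R)\Lo_RX$. For a module $M$ one has $H^i_{\cZ}(M)=\varinjlim H^i_{\fa}(M)=\varinjlim\Ext^i_R(R/\fa,M)$, with $\fa$ running over $F(\cZ)$. If $A$ is a noetherian $R$-algebra, every ideal in $F(\cZ_A)$ contains $\fa A$ for some $\fa\in F(\cZ)$. Hence $H^i_{\cZ}=H^i_{\cZ_A}$ on $A$-complexes, and $H^i_{\cZ}$ commutes with flat base change.

\item[(P2)] If $N$ is finitely generated and $\Supp(M)\subseteq\Supp(N)$, then $\cd(\cZ,M)\leq\cd(\cZ,N)$; see \cite[Theorem 2.2]{DNT} and \cite[Section 3]{DFT1}. If $\cZ_A\neq\emptyset$, then $\Ht(\cZ,A)\leq\cd(\cZ,A)\leq\dim(A)$. The first inequality follows by localizing at a minimal element of $\cZ_A$.

\item[(P3)] For $X$ bounded below, $\RG_{\cZ}(X)\in\cD^{\geq n}$ if and only if $\depth X_{\fp}\geq n$ for all $\fp\in\cZ$. Indeed, $\RG_{\fp}(X_{\fp})\simeq\RG_{\fp}(\RG_{\cZ}(X)_{\fp})$ for $\fp\in\cZ$, and one can test at an associated prime of the first nonzero $H^i_{\cZ}(X)$.

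\item[(P4)] For $X\in\Dbf(R)$ and $\fq\subseteq\fp$ one has $\depth X_{\fp}\leq\depth X_{\fq}+\Ht(\fp/\fq)$. A flat local base change raises the depth of $X$ by the depth of the closed fibre.

\item[(P5)] For a bounded complex $X$ and an ideal $\fa$, the following are equivalent \cite[Section 7]{WW}: all $\Ext^j_R(R/\fa,X)$ are finitely generated; all $\Tor_j^R(R/\fa,X)$ are finitely generated; $K(\fa)\otimes_RX\in\Dbf(R)$; the derived $\fa$-adic completion of $X$ lies in $\Dbf(\widehat{R}^{\fa})$. These conditions pass from $\fa$ to larger ideals. By the Koszul criterion, cofiniteness is preserved by flat base change, and a module over a module-finite $R$-algebra $A$ is $\cZ$-cofinite if and only if it is $\cZ_A$-cofinite. Moreover, $\RHom_R(R/\fa,\RG_{\cZ}(X))\simeq\RHom_R(R/\fa,X)$ for $\fa\in F(\cZ)$. So $\RG_{\cZ}(X)$ is $\cZ$-cofinite for $X\in\cD^+_f(R)$ \cite[Lemma 2.3]{DFT1}.

\item[(P6)] An excellent domain has finite normalization and a dense open regular locus. In a module-finite extension of excellent domains, contraction preserves heights of primes. The completion of an excellent local domain is reduced and equidimensional, and it is a normal domain if the ring is normal. Formal fibres of excellent rings are regular.
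\end{enumerate}

The next three lemmas are versions of known results, and we include proofs in the form we need. For ideals, the first is due to Dibaei and Yassemi \cite{DY}; compare also \cite{AJS}.

\begin{lemma}\label{2.1}
Let $R$ be local and $X\in\Dbf(R)$. Then $\RG_{\cZ}(X)\in\cD^{\leq n}$ if and only if $i+\cd(\cZ,R/\fq)\leq n$ for all $i$ and all $\fq\in\Supp H^i(X)$.
\end{lemma}

\begin{proof}
The condition is sufficient, as one sees by truncating $X$ and taking prime filtrations. Conversely, let $\RG_{\cZ}(X)\in\cD^{\leq n}$, and suppose that the maximum $m$ of the numbers $i+\cd(\cZ,R/\fq)$ exceeds $n$. Among the pairs $(i,\fq)$ attaining $m$, choose one with $\fq$ maximal. Put $r=\cd(\cZ,R/\fq)$ and $Y=X\Lo_RR/\fq$. By (P1), $H^m_{\cZ}(Y)=0$.

The definition of $m$ gives $H^j(X)_{\fq}=0$ for $j>i$. Hence $\Supp H^i(Y)=\V(\fq)$, and the complex $\tau^{>i}Y\in\Dbf(R)$ vanishes at $\fq$. So $\tau^{>i}Y$ is annihilated in the derived category by some $f\notin\fq$. By (P2), $L:=H^r_{\cZ}(H^i(Y))$ is nonzero. Since $Y$ is a complex over $R/\fq$, we have $\RG_{\cZ}(\tau^{<i}Y)\in\cD^{\leq m-1}$, and thus $L\cong H^m_{\cZ}(\tau^{\leq i}Y)$. The exact sequence
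$$H^{m-1}_{\cZ}(\tau^{>i}Y)\to L\to H^m_{\cZ}(Y)=0$$
shows that $fL=0$. As $H^r_{\cZ}$ is right exact on $R/\fq$-modules, $H^r_{\cZ}(H^i(Y)/fH^i(Y))\cong L\neq0$. Therefore some prime $\fq'\supseteq\fq+(f)$ has $\cd(\cZ,R/\fq')\geq r$. The pair $(i,\fq')$ contradicts the choice of $\fq$.
\end{proof}

The second lemma is a form of Hartshorne's affine duality. For ideals, see \cite{Ha,PSY,DFT2}.

\begin{lemma}\label{2.2}
Let $(R,\fm)$ be complete local and $\cZ\neq\emptyset$. Then $\RG_{\cZ}$ is an equivalence from $\Dbf(R)$ to the category of bounded $\cZ$-cofinite complexes. The derived $\fm$-adic completion $\Lambda$ is a quasi-inverse.
\end{lemma}

\begin{proof}
Let $X\in\Dbf(R)$. Then $\RG_{\cZ}(X)$ is bounded and $\cZ$-cofinite. Since $\fm\in\cZ$, the cone of $\RG_{\cZ}(X)\to X$ is annihilated by $\RG_{\fm}$, hence by $\Lambda$. So $\Lambda\RG_{\cZ}(X)\simeq\Lambda X\simeq X$.

Let $Y$ be bounded and $\cZ$-cofinite. By (P5), $\Lambda Y\in\Dbf(R)$. For $\fa\in F(\cZ)$ the complex $K(\fa)\otimes Y$ lies in $\Dbf(R)$, so the map
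$$K(\fa)\otimes Y\to\Lambda(K(\fa)\otimes Y)\simeq K(\fa)\otimes\Lambda Y$$
is an isomorphism. Thus the cone of $Y\to\Lambda Y$ is annihilated by $\RG_{\fa}$ for all $\fa\in F(\cZ)$, hence by $\RG_{\cZ}$. It follows that $Y\simeq\RG_{\cZ}(Y)\simeq\RG_{\cZ}(\Lambda Y)$.
\end{proof}

The third is Grothendieck's finiteness theorem \cite[Expos\'e VIII]{Gr} for complexes.

\begin{lemma}\label{2.3}
Let $(R,\fm)$ be excellent local, $X\in\Dbf(R)$ and $t\in\mathbb{Z}$. If $\depth X_{\fq}+\dim(R/\fq)>t$ for all primes $\fq\neq\fm$, then $H^j_{\fm}(X)$ has finite length for $j\leq t$.
\end{lemma}

\begin{proof}
If a prime $Q$ of $\widehat R$ lies over $\fq$, then (P4) and (P6) give
$$\depth(X\otimes\widehat R)_Q+\dim(\widehat R/Q)=\depth X_{\fq}+\dim(R/\fq).$$
So we may assume that $R$ is a quotient of a complete regular local ring $T$, say of dimension $e$. By local duality, $H^j_{\fm}(X)$ is the Matlis dual of $E=\Ext_T^{e-j}(X,T)$. For a nonmaximal prime $Q$ of $T$, the Matlis dual of $E_Q$ is $H_Q^{j-\dim(T/Q)}(X_Q)$, which is zero when $j\leq t$. Hence $E$ has finite length.
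\end{proof}

\section{Proof of Theorem 1.6}

The proof is assembled in Theorem \ref{3.7}. Lemmas \ref{3.1} and \ref{3.2} give (ii)$\Rightarrow$(iii), and Lemma \ref{3.3} gives (iii)$\Rightarrow$(iv). The implication (iv)$\Rightarrow$(i) rests on Lemmas \ref{3.4} and \ref{3.6}.

\begin{lemma}\label{3.1}
If condition (ii) of Theorem \ref{1.6} holds, then $H^1_{\cZ}(M)$ is $\cZ$-cofinite for every finitely generated module $M$.
\end{lemma}

\begin{proof}
Fix $\fa\in F(\cZ)$, and call a module $L$ \emph{small} if $\Hom_R(R/\fa,L)$ is finitely generated. Smallness passes to submodules, to extensions, and to quotients by finitely generated submodules. For finitely generated $M$, the module $H^2_{\cZ}(M)$ is small by hypothesis. So is $H^1_{\cZ}(M)$, because (P5) gives $\Hom_R(R/\fa,H^1_{\cZ}(M))\cong\Ext^1_R(R/\fa,M/\Gamma_{\cZ}(M))$.

Let $F_{\bullet}$ be a resolution of $R/\fa$ by finite free modules, and consider the differential $\varphi:\Hom(F_{j-1},M)\to\Hom(F_j,M)$. Then $\Ext^j_R(R/\fa,H^1_{\cZ}(M))$ is a submodule of $\coker H^1_{\cZ}(\varphi)$ annihilated by $\fa$. It suffices to show that this cokernel is small. Factor $H^1_{\cZ}(\varphi)$ as $\beta\alpha$ through $H^1_{\cZ}(\im\varphi)$. There is an exact sequence
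$$\ker\beta\to\coker\alpha\to\coker(\beta\alpha)\to\coker\beta.$$
Here $\ker\beta$ is a quotient of the finitely generated module $\Gamma_{\cZ}(\coker\varphi)$. The modules $\coker\alpha\subseteq H^2_{\cZ}(\ker\varphi)$ and $\coker\beta\subseteq H^1_{\cZ}(\coker\varphi)$ are small. The claim follows.
\end{proof}

\begin{lemma}\label{3.2}
Let $R$ be a complete local domain with $\Ht(\cZ,R)=1$. If $H^1_{\cZ}(R)$ is $\cZ$-cofinite, then $\cd(\cZ,R)=1$.
\end{lemma}

\begin{proof}
As $\Gamma_{\cZ}(R)=0$, we have a distinguished triangle of bounded $\cZ$-cofinite complexes
$$H^1_{\cZ}(R)[-1]\to\RG_{\cZ}(R)\to\tau^{\geq2}\RG_{\cZ}(R)\to.$$
By Lemma \ref{2.2}, applying $\Lambda$ gives a triangle $X'\to R\to X''\to$ in $\Dbf(R)$ with $\RG_{\cZ}(X')\in\cD^{\leq1}$ and $\RG_{\cZ}(X'')\in\cD^{\geq2}$. Let $\fp\in\cZ$ have height one. By (P3) and (P4),
$$2\leq\depth X''_{\fp}\leq\depth X''_{(0)}+1.$$
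Hence $H^0(X'')_{(0)}=0$, and so $H^0(X')_{(0)}\neq0$. Lemma \ref{2.1}, applied to $X'$ with $i=0$ and $\fq=(0)$, gives $\cd(\cZ,R)\leq1$. Equality holds by (P2).
\end{proof}

For the next lemma we quote two theorems. The local Bertini theorem of Flenner and Trivedi \cite[Satz 2.1]{Fl}, \cite{Tr} says that, given finitely many nonmaximal primes of a noetherian local ring, there is an element of the maximal ideal that avoids them and lies outside $\fp^{(2)}$ for every nonmaximal prime $\fp$. Grothendieck's connectedness theorem \cite[Expos\'e XIII]{Gr}, \cite[Chapter 19]{BS} says that, in a complete local domain of dimension $d$, the zero locus of $r$ nonunits cannot be disconnected by removing a closed set of dimension less than $d-r-1$.

\begin{lemma}\label{3.3}
Let $(A,\fm)$ be an excellent normal local domain of dimension $d\geq4$, and $\fb\subseteq\fm$ an ideal of height at least two. Then there is a nonzero $f\in\fb$ such that $\Spec(\widehat A/f\widehat A)$ is irreducible.
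\end{lemma}

\begin{proof}
Choose $x,y\in\fb$ with $\Ht(x,y)=2$. Let $T$ be the union of $\V(x,y)$ and the singular locus of $A$. It is closed of dimension $d-2$. Apply the Bertini theorem to $A$ and the generic points of $T$, obtaining $u\in\fm$. Apply it again to $A/uA$ and the generic points of $T\cap\V(u)$, obtaining $v\in\fm$. Then $\Ht(u,v)=2$, the set $T\cap\V(u,v)$ has dimension at most $d-4$, and both $A$ and $A/(u,v)$ are regular outside $T$. Since the formal fibres are regular, the same statements hold for the domain $\widehat A$ and the preimage $\widehat T$ of $T$. From now on we work in $\Spec(\widehat A)$.

By the connectedness theorem, the regular scheme $\V(u,v)\setminus\widehat T$ is connected, hence irreducible. It is dense in $\V(u,v)$, all of whose components have dimension $d-2$. So $(u,v)\widehat A$ has a unique minimal prime $P$. We have $P\notin\widehat T$, and $u,v$ is a regular system of parameters of $\widehat A_P$.

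Put $f=xu+yv$. One of $x,y$ is a unit in $\widehat A_P$, so $f$ is part of a regular system of parameters there. Thus $f\neq0$, and exactly one minimal prime of $f\widehat A$ is contained in $P$.

Now let $Q$ be any minimal prime of $f\widehat A$, and let $Q'$ be a minimal prime of $Q+(u,v)$. Then $\Ht(Q')\leq3$, so $Q'\notin\widehat T$, and one of $x,y$ is a unit at $Q'$. The relation $xu+yv=0$ makes the ideal $(u,v)$ principal in $(\widehat A/Q)_{Q'}$. Hence $\Ht(Q')\leq2$, which forces $Q'=P$. Thus $Q\subseteq P$, and $Q$ is unique.
\end{proof}

The following lemma constructs perverse truncations. In the presence of a dualizing complex the construction goes back to Deligne, Bezrukavnikov, Kashiwara and Gabber \cite{AB,Kas,Ga}; see also \cite{AJS}, and \cite{Ta} for CM-excellent rings of finite dimension. We give a direct proof along the same lines.

\begin{lemma}\label{3.4}
Let $S$ be an excellent ring, and let $c:\Spec(S)\to\mathbb{Z}_{\geq0}$ satisfy $c(\fq)\leq c(\fp)+\Ht(\fp/\fq)$ whenever $\fq\subseteq\fp$. For $X\in\Dbf(S)$ and $n\in\mathbb{Z}$ there is a distinguished triangle $X'\to X\to X''\to$ in $\Dbf(S)$ such that:
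\begin{enumerate}
\item[(a)] $X'$ is a finite iterated extension of complexes $(S/\fq)[-i]$ with $i+c(\fq)\leq n$;
\item[(b)] $\depth X''_{\fq}+c(\fq)>n$ for every prime $\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma(X)=\{\fq\mid\depth X_{\fq}+c(\fq)\leq n\}$, and let $\overline{\Sigma}(X)$ be its closure.

\emph{Step 1: the generic points of $\overline{\Sigma}(X)$ lie in $\Sigma(X)$.} It suffices to show that if $\fq\notin\Sigma(X)$, then a nonempty open subset of $\V(\fq)$ misses $\Sigma(X)$. The $S/\fq$-modules $E^j=\Ext^j_S(S/\fq,X)$ are finitely generated, and vanish for $j\ll0$. Choose $g\notin\fq$ such that $(S/\fq)_g$ is regular and $E^j_g$ is free over it for all $j\leq n$.

Suppose that $\fp\in\Sigma(X)$, $\fp\supseteq\fq$ and $g\notin\fp$. Put $e=\depth X_{\fp}$, so that $e\leq n$. We have
$$H^e_{\fp}\big(\RHom_S(S/\fq,X)_{\fp}\big)\cong\Hom_S\big(S/\fq,H^e_{\fp}(X_{\fp})\big)\neq0.$$
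Hence $H^{e-j}_{\fp}(E^j_{\fp})\neq0$ for some $j\leq e$. By the choice of $g$, this forces $e-j=\Ht(\fp/\fq)$ and $E^j_{\fq}\neq0$. Thus $\depth X_{\fq}\leq j$, and
$$\depth X_{\fq}+c(\fq)\leq j+\Ht(\fp/\fq)+c(\fp)=e+c(\fp)\leq n.$$
This contradicts $\fq\notin\Sigma(X)$.

\emph{Step 2: removing a generic point.} Let $\fq$ be a generic point of $\overline{\Sigma}(X)$, and put $t=n-c(\fq)$. A prime $\fq'\subsetneq\fq$ is not in $\Sigma(X)$, so
$$\depth X_{\fq'}+\Ht(\fq/\fq')>n-c(\fq')+\Ht(\fq/\fq')\geq t.$$
By Lemma \ref{2.3}, the length $\ell(X)$ of $\bigoplus_{j\leq t}H^j_{\fq}(X_{\fq})$ is finite.

Suppose that $\ell(X)>0$, and put $i=\depth X_{\fq}\leq t$. The module $\Ext^i_S(S/\fq,X)_{\fq}$ is the socle of $H^i_{\fq}(X_{\fq})$. So there is a morphism $(S/\fq)[-i]\to X$ inducing an injection of the residue field of $\fq$ into $H^i_{\fq}(X_{\fq})$. Its cone $X_1$ has $\ell(X_1)=\ell(X)-1$ and agrees with $X$ outside $\V(\fq)$.

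Repeating this, we obtain a morphism $X\to Y$ in $\Dbf(S)$ whose fibre is as in (a), with $\ell(Y)=0$ and $\Sigma(Y)\subseteq\overline{\Sigma}(X)$. In particular $\fq\notin\Sigma(Y)$. If $\fq$ lay in $\overline{\Sigma}(Y)$, it would be a generic point of that set, contrary to Step 1. Thus $\overline{\Sigma}(Y)\subsetneq\overline{\Sigma}(X)$.

Since $\Spec(S)$ is noetherian, finitely many applications of Step 2 give a morphism $X\to X''$ with $\Sigma(X'')=\emptyset$. Its fibre satisfies (a) by the octahedral axiom.
\end{proof}

\begin{corollary}\label{3.5}
Let $S$ be excellent, and let $\cZ\subseteq\Spec(S)$ be stable under specialization and contain all maximal ideals. Suppose that $\cd(\cZ,S/\fq)=\Ht(\cZ,S/\fq)$ for every prime $\fq$. Then $H^n_{\cZ}(X)$ is $\cZ$-cofinite for all $X\in\Dbf(S)$ and all $n$.
\end{corollary}

\begin{proof}
Let $c(\fq)$ be the common value. Given $\fq\subseteq\fp$, choose $\fp'\in\cZ$ containing $\fp$ with $\Ht(\fp'/\fp)=c(\fp)$. Since $S$ is catenary, $c(\fq)\leq\Ht(\fp'/\fq)=c(\fp)+\Ht(\fp/\fq)$. So Lemma \ref{3.4} applies.

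By (a) and the equality $c(\fq)=\cd(\cZ,S/\fq)$, we have $\RG_{\cZ}(X')\in\cD^{\leq n}$. Since $c$ vanishes on $\cZ$, (b) and (P3) give $\RG_{\cZ}(X'')\in\cD^{\geq n+1}$. Therefore
$$\tau^{\leq n}\RG_{\cZ}(X)\simeq\RG_{\cZ}(X'),$$
which is $\cZ$-cofinite by (P5). This holds for every $n$, and $H^n_{\cZ}(X)[-n]$ is the cone of the map between two consecutive truncations.
\end{proof}

On a pure set, the height of $\cZ$ may vary from one germ of $R/\fq$ to another. Henselization removes this difficulty. Recall that the henselization $S$ of $R$ along an ideal $\fa$ is noetherian and is a filtered colimit of \'etale $R$-algebras, and that $S/\fa S=R/\fa$. For every module-finite $S$-algebra $N$, the ideal $\fa N$ lies in the Jacobson radical, and idempotents lift from $N/\fa N$ to $N$ \cite[More on Algebra, Henselian pairs and Henselization of pairs]{St}. If $R$ is excellent, then so is $S$ \cite[Theorem 5.3]{Gre}.

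\begin{lemma}\label{3.6}
Let $R$ be excellent, $\cZ$ pure, and $S$ the henselization of $R$ along a proper ideal $\fa\in F(\cZ)$. Then $\cZ_S$ contains all maximal ideals, and $\cd(\cZ,S/Q)=\Ht(\cZ,S/Q)$ for every prime $Q$ of $S$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\fq=Q\cap R$, and let $N_0$ be the normalization of $R/\fq$. The ring $N_0\otimes_RS$ is normal and module-finite over $S$, so it is a finite product of normal domains. Its support over $S$ is $\V(\fq S)$. The fibres of $R\to S$ have dimension zero, so $Q$ is minimal over $\fq S$. Hence one of the factors, say $N$, is a module-finite extension of $S/Q$.

For $P\in\cZ_N$ with contraction $P_0$ to $N_0$, the map $(N_0)_{P_0}\to N_P$ is faithfully flat with zero-dimensional fibres. It therefore preserves both $\cd(\cZ,-)$ and $\Ht(\cZ,-)$. By purity,
$$h(P):=\Ht(\cZ,N_P)=\cd(\cZ,N_P).$$
If $P\subseteq P'$ lie in $\cZ_N$, the first description gives $h(P')\leq h(P)$, and the second gives $h(P)\leq h(P')$. So $h$ is invariant under specialization.

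The noetherian space $\V(\fa N)\subseteq\cZ_N$ is connected, because $N$ is a domain and idempotents lift. Hence $h$ is constant on it. It contains all maximal ideals of $N$, so $h$ is constant on $\cZ_N$. It follows that $\cd(\cZ,N)=\Ht(\cZ,N)$. These two numbers equal $\cd(\cZ,S/Q)$ and $\Ht(\cZ,S/Q)$, by (P2) and (P6) respectively.
\end{proof}

\begin{theorem}\label{3.7}
For an excellent ring $R$, conditions (i)--(iv) of Theorem \ref{1.6} are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): This is immediate.

(ii)$\Rightarrow$(iii): Let $A=N_P$ be a normal germ with $\Ht(\cZ,A)=1$. Then $\widehat A$ is a domain, and $\Ht(\cZ,\widehat A)=1$ by faithful flatness. By Lemma \ref{3.1}, $H^1_{\cZ}(N)$ is $\cZ$-cofinite. By (P5), $H^1_{\cZ}(\widehat A)$ is $\cZ_{\widehat A}$-cofinite. Lemma \ref{3.2} gives $\cd(\cZ,A)=\cd(\cZ,\widehat A)=1$.

(iii)$\Rightarrow$(iv): Suppose that some normal germ $A$ has $n:=\cd(\cZ,A)>c:=\Ht(\cZ,A)$, and choose one with $c$ minimal. If $c=0$, then $\cZ_A=\Spec(A)$ and $n=0$. So $c\geq2$ by (iii). Put $d=\dim(A)$, and choose $P\in\cZ_A$ of height $c$. Since $c<n\leq d$, the prime $P$ is not maximal. As $\widehat A$ is a domain, the Lichtenbaum--Hartshorne theorem \cite[8.2.1]{BS} gives $H^d_{\fb}(A)=0$ for all $\fb\subseteq P$. Hence $n<d$, and so $d\geq4$.

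Choose $0\neq\eta\in H^n_{\cZ}(A)$. The ideal $P\cap\ann_A(\eta)$ belongs to $F(\cZ_A)$, so its height is at least two. Let $f$ be an element of it as in Lemma \ref{3.3}. Since $f\eta=0$, the exact sequence
$$H^{n-1}_{\cZ}(A/fA)\to H^n_{\cZ}(A)\xrightarrow{f}H^n_{\cZ}(A)$$
shows that $\cd(\cZ,A/fA)\geq n-1$.

The ideal $fA$ has a unique minimal prime $\fq$, and $\fq\subseteq P$. The ring $\widehat A/\fq\widehat A$ is reduced with irreducible spectrum, so it is a domain. Consequently the normalization $A'$ of $A/\fq$ is local. If $A$ is a localization of the module-finite $R$-algebra $N$, then $A'$ is a localization of the normalization of $N/(\fq\cap N)$. Thus $A'$ is a normal germ. By (P2), $\cd(\cZ,A')=\cd(\cZ,A/fA)\geq n-1$. A prime of $A'$ over $P/\fq$ shows that $\Ht(\cZ,A')\leq c-1$. This contradicts the minimality of $c$.

(iv)$\Rightarrow$(i): Since $H^i_{\cZ}(X)\cong H^i_{\cZ}(\tau^{\leq i}X)$, we may assume that $X\in\Dbf(R)$. Fix a proper ideal $\fa\in F(\cZ)$, and let $S$ be the henselization of $R$ along $\fa$. By Lemma \ref{3.6} and Corollary \ref{3.5}, $H^i_{\cZ}(X\otimes_RS)$ is $\cZ_S$-cofinite. As $S$ is flat and $S/\fa S=R/\fa$, we have
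$$\Ext^j_R\big(R/\fa,H^i_{\cZ}(X)\big)\cong\Ext^j_R\big(R/\fa,H^i_{\cZ}(X)\big)\otimes_RS\cong\Ext^j_S\big(S/\fa S,H^i_{\cZ}(X\otimes_RS)\big).$$
The last module is finitely generated over $S/\fa S=R/\fa$.
\end{proof}

\begin{corollary}\label{3.8}
Let $R$ be an excellent local ring or a finitely generated algebra over a field. For $f\in R$ and $s\geq0$, the set $\cZ=\{\fp\in\V(f)\mid\dim(R/\fp)\leq s\}$ is pure. Hence $H^i_{\cZ}(X)$ is $\cZ$-cofinite for all $X\in\cD^+_f(R)$ and all $i$.
\end{corollary}

\begin{proof}
Let $A$ be a normal germ, $\fq=\ker(R\to A)$ and $c=\Ht(\cZ,A)$. A prime of $A$ over $\fp$ has height $\dim(R/\fq)-\dim(R/\fp)$. So $\cZ_A$ consists of the primes of height at least $c$ that contain $f$. By prime avoidance, a proper ideal in $F(\cZ_A)$ contains $c$ elements generating an ideal of height $c$. If $f\neq0$ in $A$, then $c\geq1$ and we take the first element to be a power of $f$. The resulting ideal again lies in $F(\cZ_A)$. By (P1), $\cd(\cZ,A)\leq c$.
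\end{proof}

\begin{remark}\label{3.9}
Over an excellent ring, condition (iii) explains the cases of Question \ref{1.1} listed in Theorem \ref{1.5} (i). It holds by (P2) if $\cd(\cZ,R)\leq1$. If $\dim(\cZ)\leq1$ or $\dim(R)\leq2$, then a normal germ with $\Ht(\cZ,A)=1$ has dimension at most two, and (iii) is the Lichtenbaum--Hartshorne theorem.
\end{remark}

\section{Proof of Theorem 1.7}

The three parts are Theorem \ref{4.2}, Theorem \ref{4.3} and Example \ref{4.4}. For the first we need a criterion which, in the semilocal case, follows from the Matlis duality argument of \cite[Corollary 3.5]{DFT1}.

\begin{lemma}\label{4.1}
Let $c\geq0$ be an integer with $\cd(\cZ,R)\leq c$, and let $L$ be a module supported in $\cZ$. If $\Tor^R_i(R/\fa,L)$ is finitely generated for all $\fa\in F(\cZ)$ and all $i\leq c$, then $L$ is $\cZ$-cofinite.
\end{lemma}

\begin{proof}
By (P5), it suffices to prove the same finiteness for all $i$. Let $i>c$, and assume it in degree $i-1$. Prime filtrations show that $\Tor_{i-1}^R(T,L)$ is finitely generated for every finitely generated $T$ supported in $\cZ$.

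Fix $\fa\in F(\cZ)$ and an exact sequence
$$0\to\Omega\to F_{i-1}\to\cdots\to F_0\to R/\fa\to0$$
with the $F_j$ finite free. It defines a morphism $\xi:R/\fa\to\Omega[i]$, which induces an injection $\Tor_i^R(R/\fa,L)\to\Omega\otimes_RL$. By (P1) and (P2), $\varinjlim\Ext^i_R(R/\fb,\Omega)=H^i_{\cZ}(\Omega)=0$. So there is $\fb\subseteq\fa$ in $F(\cZ)$ for which the composite $R/\fb\to R/\fa\to\Omega[i]$ is zero. It follows that the map $\Tor_i^R(R/\fb,L)\to\Tor_i^R(R/\fa,L)$ is zero. Hence $\Tor_i^R(R/\fa,L)$ embeds in the finitely generated module $\Tor_{i-1}^R(\fa/\fb,L)$.
\end{proof}

\begin{theorem}\label{4.2}
If $\cd(\cZ,R)\leq1$, then $\mathcal{M}(R,\cZ)_{cof}$ is an abelian subcategory of $\mathcal{M}(R)$.
\end{theorem}

\begin{proof}
Let $\varphi:L\to L'$ be a homomorphism of $\cZ$-cofinite modules, and let $\fa\in F(\cZ)$. The modules $R/\fa\otimes\im\varphi$ and $R/\fa\otimes\coker\varphi$ are finitely generated, being quotients of $L/\fa L$ and $L'/\fa L'$. The exact sequence
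$$\Tor_1^R(R/\fa,L')\to\Tor_1^R(R/\fa,\coker\varphi)\to R/\fa\otimes\im\varphi$$
and Lemma \ref{4.1} show that $\coker\varphi$ is $\cZ$-cofinite. By the two-out-of-three property, so are $\im\varphi$ and $\ker\varphi$.
\end{proof}

\begin{theorem}\label{4.3}
Let $(R,\fm)$ be complete local and $\cZ\neq\emptyset$. Put $c(\fq)=\cd(\cZ,R/\fq)$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\cZ$ is pure.
\item[(b)] $c(\fq)=\Ht(\cZ,R/\fq)$ for every prime $\fq$.
\item[(c)] Every bounded $\cZ$-cofinite complex has $\cZ$-cofinite cohomology modules.
\end{enumerate}
If they hold, then $\mathcal{M}(R,\cZ)_{cof}$ is an abelian subcategory of $\mathcal{M}(R)$, and $\RG_{\cZ}$ identifies it with the category of perverse coherent sheaves
$$\mathcal{P}=\big\{X\in\Dbf(R)\ \big|\ X_{\fq}\in\cD^{\leq-c(\fq)}\text{ and }\depth X_{\fq}\geq-c(\fq)\text{ for all }\fq\big\}.$$
\end{theorem}

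\begin{proof}
The ring $R$ is its own henselization along $\fm$, so Lemma \ref{3.6} gives (a)$\Rightarrow$(b). Lemma \ref{2.2} and Corollary \ref{3.5} give (b)$\Rightarrow$(c). Applying (c) to the complexes $\RG_{\cZ}(M)$ and using Theorem \ref{3.7} gives (c)$\Rightarrow$(a). Applying (c) to the cone of a homomorphism of $\cZ$-cofinite modules shows that its kernel and cokernel are $\cZ$-cofinite.

By Lemma \ref{2.2}, it remains to show that $X\in\Dbf(R)$ lies in $\mathcal{P}$ exactly when $\RG_{\cZ}(X)$ is concentrated in degree zero. By Lemma \ref{2.1}, the first condition defining $\mathcal{P}$ is equivalent to $\RG_{\cZ}(X)\in\cD^{\leq0}$. By (P3), the second implies $\RG_{\cZ}(X)\in\cD^{\geq0}$. Conversely, suppose that $\RG_{\cZ}(X)\in\cD^{\geq0}$. Given $\fq$, use (b) to choose $\fp\in\cZ$ containing $\fq$ with $\Ht(\fp/\fq)=c(\fq)$. Then (P3) and (P4) give $0\leq\depth X_{\fp}\leq\depth X_{\fq}+c(\fq)$.
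\end{proof}

Completeness cannot be dropped, because cofinite modules can have endomorphisms that do not come from the ring.

\begin{example}\label{4.4}
Let $R=\mathbb{Q}[x,y,z,w]$, and let $\cZ$ be the set of primes of height at least two. By Corollary \ref{3.8}, $\cZ$ is pure and $H=H^2_{\cZ}(R)$ is $\cZ$-cofinite. We construct an endomorphism of $H$ whose kernel is not $\cZ$-cofinite.

List the primes of height two without repetition as $\fp_1=(x,y),\fp_2,\fp_3,\dots$, and put $\fc=(x,z,w)$. Set $f_1=x$. For $n\geq2$ choose
$$f_n\in\fc^2(\fp_1\cdots\fp_{n-1})^n\quad\text{such that}\quad s_n:=f_1+\cdots+f_n\notin\fp_n.$$
This is possible because the displayed ideal is not contained in $\fp_n$. Every ideal in $F(\cZ)$ contains a product of primes of height two, hence contains $f_n$ for $n\gg0$. So $\varphi=\sum f_n$ is a well-defined endomorphism of $H$.

The same series converges in $T=\mathbb{Q}[[x,y,z,w]]$ to an element $f$ with linear part $x$. Thus $A=T/fT$ is a complete regular local ring of dimension three. Since ideals of $T$ are closed, $\varphi\otimes T$ is multiplication by $f$ on $H\otimes_RT=H^2_{\cZ}(T)$. As $H^1_{\cZ}(T)=0$, we obtain $(\ker\varphi)\otimes_RT\cong H^1_{\cZ}(A)$.

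The prime $fT$ contracts to a prime of height at most one in $R$, and $f\in\fp_1T$. Hence $\Ht(\cZ,A)=1$. Also $f\in\fc T$, and we claim that the height two prime $\fc A$ is minimal in $\cZ_A$. Otherwise there is a height two prime $Q$ of $T$ with $f\in Q\subseteq\fc T$ and $Q\cap R=\fp_n$ for some $n$. Here $n\geq2$, since $y\notin\fc$. As $f-s_n\in\fp_nT$, we get $s_n\in Q\cap R=\fp_n$, a contradiction.

Localizing at $\fc A$ now shows that $H^2_{\cZ}(A)\neq0$. By Lemma \ref{3.2}, $H^1_{\cZ}(A)$ is not $\cZ_A$-cofinite. By (P5), $\ker\varphi$ is not $\cZ$-cofinite.
\end{example}

\section{Proof of Theorem 1.8}

Lemmas \ref{5.1} and \ref{5.2} deal with the divisor $D$. In Theorem \ref{5.3}, the other components of $\V(\fa)$ are reduced to that case. We use the same letter for a module and its associated sheaf. Recall that, for $U=\Spec(R)\setminus\V(\fa)$, one has $H^{i}_{\fa}(M)\cong H^{i-1}(U,M)$ for $i\geq2$. By Serre's criterion, $U$ is affine if and only if $\cd(\fa,R)\leq1$.

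The first lemma can also be deduced from Lemma \ref{3.2} and a theorem of Bahmanpour \cite[Theorem 4.9]{Ba1}. We give a direct argument.

\begin{lemma}\label{5.1}
Let $(A,\fm,k)$ be a complete local domain and $\fd$ an ideal of height one. If $H^i_{\fd}(A)$ is artinian for all $i\geq2$, then $\cd(\fd,A)=1$.
\end{lemma}

\begin{proof}
Put $W=\Spec(A)\setminus\V(\fd)$. By descending induction on $i$, using presentations by free modules, $H^i_{\fd}(M)$ is artinian for all $i\geq2$ and all finitely generated $M$.

For $\fq\in W$ put $B(\fq)=H^0(W,A/\fq)$. This is a ring between $A/\fq$ and its fraction field. We have $\RG(W,A/\fq)\Lo_Ak=0$, and artinian modules have finite dimensional Tor modules with $k$. Hence $B(\fq)/\fm B(\fq)$ is finite dimensional. By \cite[Theorem 8.4]{Mat}, $B(\fq)$ is finitely generated over $A$ if it is $\fm$-adically separated. Every nonzero ideal of $B(\fq)$ contains a nonzero element of $A/\fq$. We obtain the following alternative:
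\begin{enumerate}
\item[$(*)$] either $B(\fq)$ is finitely generated over $A$, or $\bigcap_n\fm^nB(\fq)$ contains a nonzero element of $A/\fq$.
\end{enumerate}

Suppose that $\cd(\fd,A)\geq2$. Choose a prime $\fq$ maximal with $r:=\cd(\fd,A/\fq)\geq2$; it lies in $W$. The module $L=H^r_{\fd}(A/\fq)=H^{r-1}(W,A/\fq)$ is an $\fm$-torsion $B(\fq)$-module. So it is annihilated by $\bigcap_n\fm^nB(\fq)$. If a nonzero $g\in A/\fq$ annihilated $L$, then right exactness would give $H^r_{\fd}((A/\fq)/(g))\cong L\neq0$, contrary to the maximality of $\fq$. By $(*)$, $B(\fq)$ is finitely generated.

Each $\fq^{(j)}/\fq^{(j+1)}$ embeds in a finite free $A/\fq$-module. By left exactness, $H^0(W,A/\fq^{(j)})$ is finitely generated for every $j$. It contains $A/\fq^{(j)}$, since $\fq\in W$. By Krull's intersection theorem, an element of $A\cap\bigcap_n\fm^nB(0)$ therefore lies in $\bigcap_j\fq^{(j)}=0$. By $(*)$ again, $B(0)$ is finitely generated over $A$. But its localization at a height one prime $\fp\supseteq\fd$ is the fraction field of $A$, which is not finitely generated over $A_{\fp}$.
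\end{proof}

Condition (ii) of Theorem \ref{1.8} makes sense over any noetherian ring, and it passes to localizations. It also passes to a module-finite $R$-algebra $N$. Indeed, if $P\in\Spec(N)$ lies over $\fp$ and $L$ is an $N$-module, then the socle of $L_P$ is contained in a localization of $(0:_{L_{\fp}}\fp)$.

\begin{lemma}\label{5.2}
In the setting of Theorem \ref{1.8}, condition (ii) implies that $\Spec(R)\setminus D$ is affine.
\end{lemma}

\begin{proof}
Write $D=\V(\fd)$, and suppose that $\cd(\fd,R)\geq2$. Localize at a prime that is minimal in $\bigcup_{i\geq2}\Supp H^i_{\fd}(R)$. Then $(R,\fm)$ is local, $\fd$ has height one, and $\cd(\fd,R)\geq2$. By (P2) at the nonmaximal primes, $H^i_{\fd}(M)$ is $\fm$-torsion for all $i\geq2$ and all $M$. Put $W=\Spec(R)\setminus D$ and $U=\Spec(R)\setminus\V(\fa)\subseteq W$.

We show by induction on $j\geq1$ that $H^j(W,G)$ is artinian for every vector bundle $G$ on $W$. Such a bundle is the restriction of a finitely generated module $M$. So $H^j(W,G)$ is $\fm$-torsion, and it suffices to show that its socle is finite dimensional.

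The points of $W\setminus U$ have codimension at least two in the normal scheme $W$, so $G$ has depth at least two there. Hence $H^1(W,G)$ embeds in $H^1(U,G)=H^2_{\fa}(M)$. Condition (ii) settles the case $j=1$.

Let $j\geq2$. Generators $x_1,\dots,x_r$ of $\fm$ have no common zero on $W$. They define an exact sequence of vector bundles
$$0\to G\xrightarrow{(x_1,\dots,x_r)}G^{r}\to G'\to0.$$
Its cohomology sequence maps $H^{j-1}(W,G')$ onto the socle of $H^j(W,G)$. By induction this socle is artinian, hence finite dimensional.

Taking $G$ trivial, we see that $H^i_{\fd}(\widehat R)$ is artinian for all $i\geq2$. Since $\widehat R$ is a domain, Lemma \ref{5.1} gives $\cd(\fd,R)=\cd(\fd,\widehat R)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{5.3}
Conditions (i)--(iii) of Theorem \ref{1.8} are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): This is immediate.

(ii)$\Rightarrow$(iii): By Lemma \ref{5.2}, only the bound on the dimension remains. Suppose that it fails. After localizing at a suitable prime outside $D$, we may assume that $(R,\fm)$ is local with $\dim(R/\fa)=2$ and $\Ht(\fa)\geq2$. Then $d:=\dim(R)\geq4$. Choose $u,v\in\fm$ that form a system of parameters of $R/\fa$ and part of one of $R$. Complete them to a system of parameters of $R$ by elements $x_1,\dots,x_{d-2}\in\fa$.

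Let $\fp\supseteq\fa$ be a prime with $\dim(R/\fp)=2$. It is minimal over $(x_1,\dots,x_{d-2})$. Let $\fq\subseteq\fp$ be a minimal prime of
$$(x_1u+x_2v,\ x_3,\dots,x_{d-2}).$$
Then $\dim(R/\fq)\geq3$. One of $u,v$ lies outside $\fp$, so $(x_1,\dots,x_{d-2})$ becomes principal in $(R/\fq)_{\fp}$. Hence $\Ht(\fp/\fq)=1$ and $\dim(R/\fq)=3$.

Let $A$ be the localization of the normalization of $R/\fq$ at a maximal ideal containing a prime over $\fp$. By (P6), $\dim(A)=3$ and $\Ht(\fa A)=1$. Let $\fd\supseteq\fa A$ be the intersection of the height one primes containing $\fa A$. Lemma \ref{5.2} applies to $A$ and gives $\cd(\fd,A)\leq1$.

Let $Q$ be a minimal prime of $(u,v)A$. It has height at most two, so it is not maximal. Hence it does not contain both $x_1$ and $x_2$. The relation $x_1u+x_2v=0$ makes $(u,v)A_Q$ principal, and so $\dim(A/Q)\geq2$. The ideal $\fd+Q$ contains $\fa A+(u,v)A$, so it is primary to the maximal ideal. Thus $\cd(\fd,A/Q)=\dim(A/Q)\geq2$, which contradicts (P2).

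(iii)$\Rightarrow$(i): We may assume that $(R,\fm,k)$ is local with $\fa\subseteq\fm$, and consider the Bass numbers at $\fm$. If $\fm\notin D$, then $\dim(R/\fa)\leq1$. In this case the modules $H^i_{\fa}(M)$ are cofinite by Theorem \ref{1.5} (i), so their Bass numbers are finite.

Suppose that $\fm\in D$, and write $\Spec(R)\setminus D=\Spec(B)$. Then $\fm B=B$. Hence $\Ext^j_R(k,L)=0$ for every $B$-module $L$, as it is a $B$-module annihilated by $\fm$. This applies to all the modules $H^i(U,M)$, because $U=\Spec(R)\setminus\V(\fa)$ is contained in $\Spec(B)$. So the Bass numbers of $H^i_{\fa}(M)$ at $\fm$ vanish for $i\geq2$. For $i\leq1$ they are finite, by the exact sequence
$$0\to\Gamma_{\fa}(M)\to M\to H^0(U,M)\to H^1_{\fa}(M)\to0.$$
\end{proof}

\begin{corollary}\label{5.4}
\leavevmode
\begin{enumerate}
\item[(i)] Let $R$ be an excellent factorial domain, and write a nonzero ideal as $\fa=f\fb$ with $\fb$ contained in no prime of height one. Then $H^i_{\fa}(M)$ has finite Bass numbers for all $i$ and all finitely generated $M$ if and only if $\dim((R/\fb)_f)\leq1$.
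\item[(ii)] Let $R$ be an excellent normal local domain. Then $H^i_{\fa}(M)$ has finite Bass numbers for all $\fa$, all $i$ and all finitely generated $M$ if and only if $\dim(R)\leq3$ and every closed set of pure codimension one has affine complement.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $D=\V(f)$ has affine complement, and $\V(\fa)\setminus D=\Spec((R/\fb)_f)$. In (ii), a prime of height two violates Theorem \ref{1.8} (iii) when $\dim(R)\geq4$. When $\dim(R)\leq3$, the dimension bound in that condition is automatic.
\end{proof}

For example, in $k[[x,y,z,w]]$ the ideal $(xy,xz)$ has the property in Question \ref{1.3}, whereas $(y,z)$ does not. The set $\V(xy,xz)$ is not pure, so Questions \ref{1.1} and \ref{1.3} have different answers.

Theorem \ref{1.7} does not settle Question \ref{1.2} for all pairs $(R,\cZ)$, and Theorem \ref{1.8} treats only closed supports over normal rings. We also do not know the answer to the following.

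\begin{question}\label{5.5}
Are conditions (i) and (ii) of Theorem \ref{1.6} equivalent over every noetherian ring?
\end{question}

\begin{thebibliography}{DFT2}

\bibitem[AJS]{AJS} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. Saor\'in, {\it Compactly generated t-structures on the derived category of a Noetherian ring}, J. Algebra, \textbf{324}, (2010), 313--346.

\bibitem[AB]{AB} D. Arinkin and R. Bezrukavnikov, {\it Perverse coherent sheaves}, Mosc. Math. J., \textbf{10}, (2010), 3--29.

\bibitem[Ba1]{Ba1} K. Bahmanpour, {\it Cohomological dimension, cofiniteness and Abelian categories of cofinite modules}, J. Algebra, \textbf{484}, (2017), 168--197.

\bibitem[Ba2]{Ba2} K. Bahmanpour, {\it A study of cofiniteness through minimal associated primes}, arXiv:1901.06666.

\bibitem[Ba3]{Ba3} K. Bahmanpour, {\it Cofiniteness over Noetherian complete local rings}, arXiv:1901.06668.

\bibitem[BS]{BS} M. Brodmann and R. Y. Sharp, {\it Local cohomology}, second edition, Cambridge University Press, 2013.

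\bibitem[CFH]{CFH} L. W. Christensen, H.-B. Foxby and H. Holm, {\it Derived category methods in commutative algebra}, Springer, 2024.

\bibitem[DM]{DM} D. Delfino and T. Marley, {\it Cofinite modules and local cohomology}, J. Pure Appl. Algebra, \textbf{121}, (1997), 45--52.

\bibitem[DY]{DY} M. T. Dibaei and S. Yassemi, {\it Cohomological dimension of complexes}, Comm. Algebra, \textbf{32}, (2004), 4375--4386.

\bibitem[DFT1]{DFT1} K. Divaani-Aazar, H. Faridian and M. Tousi, {\it Stable under specialization sets and cofiniteness}, arXiv:1711.05534.

\bibitem[DFT2]{DFT2} K. Divaani-Aazar, H. Faridian and M. Tousi, {\it A new outlook on cofiniteness}, arXiv:1701.07716.

\bibitem[DNT]{DNT} K. Divaani-Aazar, R. Naghipour and M. Tousi, {\it Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc., \textbf{130}, (2002), 3537--3544.

\bibitem[Fl]{Fl} H. Flenner, {\it Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann., \textbf{229}, (1977), 97--111.

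\bibitem[Ga]{Ga} O. Gabber, {\it Notes on some t-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[Gre]{Gre} S. Greco, {\it Two theorems on excellent rings}, Nagoya Math. J., \textbf{60}, (1976), 139--149.

\bibitem[Gr]{Gr} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Affine duality and cofiniteness}, Invent. Math., \textbf{9}, (1969/1970), 145--164.

\bibitem[Hu]{Hu} C. Huneke, {\it Problems on local cohomology}, in: Free resolutions in commutative algebra and algebraic geometry, Jones and Bartlett, 1992, 93--108.

\bibitem[HK]{HK} C. Huneke and J. Koh, {\it Cofiniteness and vanishing of local cohomology modules}, Math. Proc. Cambridge Philos. Soc., \textbf{110}, (1991), 421--429.

\bibitem[HS]{HS} C. Huneke and R. Y. Sharp, {\it Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc., \textbf{339}, (1993), 765--779.

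\bibitem[Kas]{Kas} M. Kashiwara, {\it t-structures on the derived categories of holonomic $\mathcal{D}$-modules and coherent $\mathcal{O}$-modules}, Mosc. Math. J., \textbf{4}, (2004), 847--868.

\bibitem[Kaw]{Kaw} K. Kawasaki, {\it Cofiniteness of local cohomology modules for principal ideals}, Bull. London Math. Soc., \textbf{30}, (1998), 241--246.

\bibitem[Ly]{Ly} G. Lyubeznik, {\it Finiteness properties of local cohomology modules (an application of D-modules to commutative algebra)}, Invent. Math., \textbf{113}, (1993), 41--55.

\bibitem[Ma]{Ma} L. Ma, {\it Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem[MV1]{MV1} T. Marley and J. C. Vassilev, {\it Cofiniteness and associated primes of local cohomology modules}, J. Algebra, \textbf{256}, (2002), 180--193.

\bibitem[MV2]{MV2} T. Marley and J. C. Vassilev, {\it Local cohomology modules with infinite dimensional socles}, Proc. Amer. Math. Soc., \textbf{132}, (2004), 3485--3490.

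\bibitem[Mat]{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Me]{Me} L. Melkersson, {\it Modules cofinite with respect to an ideal}, J. Algebra, \textbf{285}, (2005), 649--668.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, {\it Cohomologically cofinite complexes}, Comm. Algebra, \textbf{43}, (2015), 597--615.

\bibitem[WW]{WW} S. Sather-Wagstaff and R. Wicklein, {\it Support and adic finiteness for complexes}, Comm. Algebra, \textbf{45}, (2017), 2569--2592.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks Project}, https://stacks.math.columbia.edu.

\bibitem[Ta]{Ta} R. Takahashi, {\it Faltings' annihilator theorem and t-structures of derived categories}, Math. Z., \textbf{304}, (2023).

\bibitem[Tr]{Tr} V. Trivedi, {\it A local Bertini theorem in mixed characteristic}, Comm. Algebra, \textbf{22}, (1994), 823--827; erratum, \textbf{25}, (1997), 1685--1686.

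\bibitem[Yo]{Yo} K. Yoshida, {\it Cofiniteness of local cohomology modules for ideals of dimension one}, Nagoya Math. J., \textbf{147}, (1997), 179--191.

\end{thebibliography}

\end{document}
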